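\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assG}{Assumption (G)}
\newtheorem*{assM}{Assumption (M)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Expansions for random walks in planar cones]
{Complete asymptotic expansions for random walks in planar cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a centred lattice random walk with bounded increments, killed when it leaves a planar cone with rational sides. We show that its transition probabilities and the tail of its exit time have asymptotic expansions to all orders in powers of $n$ and $\log n$, with exponents in an explicit set. The steps need not be small, no finite-group hypothesis is made, and the cone need not be convex. This gives complete expansions for the numbers of lattice paths with fixed endpoints in the quadrant and in the three-quarter plane.
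\end{abstract}
\maketitle

\section{Introduction, results and discussion}

\subsection{Notation and earlier work}
Let $S(n)=X(1)+\dots+X(n)$ be a random walk on a lattice $\Lambda\subset\R^2$. Its increments are independent and distributed as a vector $X$ with zero mean and identity covariance matrix. We identify $\R^2$ with $\C$, write $x=re^{i\theta}$, and put
$$
K=\{re^{i\theta}: r>0,\ 0<\theta<\alpha\},\qquad K_\Lambda=K\cap\Lambda,\qquad p=\pi/\alpha .
$$
For $x,y\in K_\Lambda$ let
$$
\tau_x=\inf\{n\ge1: x+S(n)\notin K\},\qquad p_n(x,y)=\pr(x+S(n)=y,\ \tau_x>n).
$$
Functions on $K_\Lambda$ are extended by zero to $\Lambda$. For $x\in K_\Lambda$ we set
$$
Pu(x)=\e u(x+X),\qquad L=I-P,
$$
and $L^*$ denotes the same operator for the increment $-X$. A function is \emph{polyharmonic} if some power of $L$ annihilates it.

The leading asymptotics were found by Denisov and Wachtel~\cite{DW15}. For an aperiodic planar walk they read
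\begin{equation}\label{eq:DW}
\pr(\tau_x>n)\sim\varkappa\frac{V(x)}{n^{p/2}},\qquad
p_n(x,y)\sim\varkappa'\frac{V(x)V^*(y)}{n^{p+1}},
\end{equation}
where $LV=0$ and $L^*V^*=0$. In~\cite{DW24} the same authors gave a new construction of $V$. They regard the Brownian harmonic function as an approximate solution of $LV=0$, and correct it by the expected sum of its one-step errors along the killed walk. This Green potential is controlled by a supermartingale, built from a strictly superharmonic function shifted into the cone. Related supermartingales appear in the work of Varopoulos~\cite{Var}.

Much less is known about the terms that follow~\eqref{eq:DW}. Chapon, Fusy and Raschel~\cite{CFR} observed that if $p_n(x,y)$ has a complete expansion, then its coefficients are polyharmonic. This raises the question of whether such an expansion always exists. Nessmann~\cite{Nes} proved that it does for orbit-summable quadrant walks. Elvey Price, Nessmann and Raschel~\cite{ENR} treated two small-step models through explicit formulas in theta functions, and found logarithmic terms in one of them. The one-dimensional problem was solved by Denisov, Tarasov and Wachtel~\cite{DTW}. For some exactly computable quantities in special wedges, see~\cite{DEW}.

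These planar results rest on exact solvability, which is rare once large steps are allowed, see~\cite{BBM}. To our knowledge, no expansion beyond~\eqref{eq:DW} was available for general step sets. The purpose of this paper is to prove one for all of them, by applying the correction procedure of~\cite{DW24} repeatedly.

\subsection{Main results}
We work under two conditions.

\begin{assG}
$0<\alpha<2\pi$, and each side of $K$ contains a non-zero point of $\Lambda$.
\end{assG}

\begin{assM}\leavevmode
\begin{itemize}
\item[(M1)] $X$ takes finitely many values, and they generate the group $\Lambda$;
\item[(M2)] $X$ has zero mean and identity covariance matrix.
\end{itemize}
\end{assM}

The differences of the values of $X$ generate a sublattice of finite index $q$, the \emph{period} of the walk. The quotient is cyclic and is generated by the class of $X$. Hence $p_n(x,y)$ vanishes unless $n$ lies in one residue class modulo $q$, which we call \emph{admissible}. The exponents in our expansions come from the set
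$$
\cI=\{jp+k:\ j=1,2,\dots,\ k=0,1,2,\dots\}.
$$

\begin{theorem}\label{thm:local}
Assume {\rm(G)} and {\rm(M)}. For all $x,y\in K_\Lambda$ there are polynomials $Q_\gamma(x,y;\cdot)$, $\gamma\in\cI$, such that for every $N$
$$
p_n(x,y)=\sum_{\gamma\in\cI,\ \gamma\le N}\frac{Q_\gamma(x,y;\log n)}{n^{1+\gamma}}+o\bigl(n^{-1-N}\bigr)
$$
as $n\to\infty$ in the admissible class. Every coefficient of $Q_\gamma$ is annihilated by $L^{k}$ as a function of $x$ and by $(L^*)^{k}$ as a function of $y$, where $k=\lfloor\gamma-p\rfloor+1$.
\end{theorem}

\begin{theorem}\label{thm:tail}
Assume {\rm(G)} and {\rm(M)}. For every $x\in K_\Lambda$ and every residue class modulo $q$ there are polynomials $R_\gamma(x;\cdot)$, $\gamma\in\cI$, such that for every $N$
$$
\pr(\tau_x>n)=\sum_{\gamma\in\cI,\ \gamma\le N}\frac{R_\gamma(x;\log n)}{n^{\gamma/2}}+o\bigl(n^{-N/2}\bigr)
$$
as $n\to\infty$ in this class.
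\end{theorem}

\subsection{Discussion of the results and of the method}
By the example in~\cite{ENR}, the logarithms in Theorem~\ref{thm:local} cannot be removed. For special walks many of the polynomials vanish, and we do not determine their degrees.

If $K$ is convex, then the second exponent in $\cI$ is $p+1$. So the local relation in~\eqref{eq:DW} holds with error $O(n^{-p-2}\log^m n)$ for some $m$. Neither the third moments nor the overshoot at the boundary produce a correction of relative order $n^{-1/2}$.

\begin{example}
Let $\mathcal S\subset\Z^2$ be a finite set of steps with weights $w_s>0$. Suppose that $\mathcal S$ generates $\Z^2$ and lies in no closed half-plane whose boundary contains the origin. Then $\sum_s w_se^{a\cdot s}$ attains its minimum $\mu$ at some $a\in\R^2$, and the probabilities $w_se^{a\cdot s}/\mu$ define a centred walk. Let $\varrho$ be its correlation coefficient. A linear change of variables gives (M) and maps the open quadrant to a cone with $\alpha=\arccos(-\varrho)$. The total weight of the $n$-step paths from $x$ to $y$ in the quadrant is $\mu^ne^{a\cdot(x-y)}p_n(x,y)$. For admissible $n$ it therefore has the complete expansion
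$$
\mu^ne^{a\cdot(x-y)}\sum_{\gamma\in\cI}Q_\gamma(x,y;\log n)\,n^{-1-\gamma}.
$$
The same holds in the three-quarter plane, with $\alpha=2\pi-\arccos(-\varrho)$.\hfill$\diamond$
\end{example}

We prove both theorems by expanding the resolvent
$$
G_\lambda(x,y)=(\lambda+L)^{-1}\delta_y(x)=\sum_{n\ge0}(1+\lambda)^{-n-1}p_n(x,y)
$$
as $\lambda\downarrow0$. As in~\cite{DW24}, the error of an approximate solution is removed by its Green potential. To repeat this step we need the potential to decay fast. In Section~\ref{sec:green} we show that it does once finitely many terms of size $r^{-jp}$ are subtracted. In Section~\ref{sec:outer} we obtain these terms as limits of very accurate solutions of $(\lambda+L)U=0$.

Several classical ideas enter. The accurate solutions are discrete relatives of the Sommerfeld--Malyuzhinets integrals of diffraction theory~\cite{Mal}. The two involutions used to build them are local versions of the generators of Malyshev's group~\cite{FIM}. The splitting of the potential is modelled on Kondrat'ev's theory of conical points~\cite{Kon}, and the iteration on the compound expansions of~\cite{MNP}.

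\section{Preliminary estimates}

From now on (G) and (M) hold; in particular $p>1/2$. Functions may be complex-valued. We write $D=\max|X|$ and $d(x)=\mathrm{dist}(x,\partial K)$, and $B(x,R)$ is an open disc. Positive constants $C,c$ may change from line to line. Let $\cB_a$ be the space of functions on $K_\Lambda$ with finite norm $\sup_x|x|^a|f(x)|$. Note that $\cB_3$ embeds continuously in $\ell^1$.

\subsection{Estimates for solutions of $Lu=f$}
Fix $c_0\in(0,1/2)$ so small that no disc $B(x,c_0|x|)$ meets both sides of $K$.

\begin{lemma}\label{lem:reg}
Let $x\in K_\Lambda$ and $8D\le R\le c_0|x|$. Suppose that $|u|\le1$ and $|Lu|\le R^{-2}$ on $K_\Lambda\cap B(x,R)$. Then
\begin{equation}\label{eq:bdry}
|u(x)|\le C(1+d(x))/R.
\end{equation}
If $d(x)\ge R$, then
\begin{equation}\label{eq:holder}
|u(x)-u(x')|\le C(|x-x'|/R)^{2/3},\qquad x'\in\Lambda\cap B(x,R/2).
\end{equation}
\end{lemma}

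\begin{proof}
For~\eqref{eq:bdry} we may assume that $d(x)<R$. Inside $B(x,R)$ the cone then coincides with a half-plane. Let $T$ be the exit time of $x+S(n)$ from $K\cap B(x,R/2)$. Let $Y_n$ be $D$ plus the signed distance from $x+S(n)$ to the boundary of the half-plane. Both $Y_n$ and $Y_n^2-n$ are martingales, and $0\le Y_n\le3R$ for $n\le T$. Hence
$$
\e T\le \e Y_T^2\le3R(D+d(x)).
$$
Since $\e|S(T)|^2=2\e T$, optional stopping gives
$$
|u(x)|\le\pr(|S(T)|\ge R/2)+R^{-2}\e T\le9R^{-2}\e T.
$$

For~\eqref{eq:holder} let $\widetilde S$ be the lazy walk, which stays put with probability $1/2$. Let $v\neq0$ be a value of $X$. Condition on which increments lie in $\{0,v\}$ and on the values of the others. What remains is a binomial multiple of $v$, so the laws of $\widetilde S(n)$ and $v+\widetilde S(n)$ are at total variation distance at most $C/\sqrt n$. By (M1), the distance between the laws of $x+\widetilde S(n)$ and $x'+\widetilde S(n)$ is at most $C|x-x'|/\sqrt n$.

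Put $\hat u=u\mathbf 1_{B(x,R)}$. Stopping when $|\widetilde S|$ reaches $R/4$ and using Kolmogorov's inequality, we get
$$
u(x')=\e\hat u(x'+\widetilde S(n))+O(n/R^2),
$$
and likewise for $x$. Now take $n=\lceil(R^2|x-x'|)^{2/3}\rceil$.
\end{proof}

\subsection{Estimates for integrals along a hyperbola}

\begin{lemma}\label{lem:hyp}
Let $\nu\in\R$ and $N\ge1$, and let $l>N+|\nu|$ and $m\ge0$ be integers. For $F\in C^{4l}([0,1]^2)$ and $0<\lambda<1/2$,
$$
\int_\lambda^1\rho^\nu(\log\rho)^mF\Bigl(\rho,\frac\lambda\rho\Bigr)\frac{d\rho}\rho
=\sum_{k=0}^{l-1}a_k\lambda^k+\sum_{k=0}^{2l-1}\lambda^{\nu+k}P_k(\log\lambda)+O(\lambda^N),
$$
where the $P_k$ are polynomials of degree at most $m+1$. All coefficients and the implied constant are bounded by $C\|F\|_{C^{4l}}$. Moreover, $a_k=0$ if $\partial_2^kF(\cdot,0)\equiv0$.
\end{lemma}

\begin{proof}
Let $H\in C^{2l}[0,1]$ and $\mu>-2l$. Subtracting the Taylor polynomial of $H$ at zero and integrating it explicitly, we find
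\begin{equation}\label{eq:oned}
\int_\lambda^1\rho^{\mu}(\log\rho)^mH(\rho)\frac{d\rho}\rho
=\mathrm{const}+\sum_{k=0}^{2l-1}\lambda^{\mu+k}\widetilde P_k(\log\lambda)+O(\lambda^{\mu+2l}|\log\lambda|^m).
\end{equation}
Here $\deg\widetilde P_k\le m+1$, and all terms depend linearly and boundedly on $H$.

Taylor's formula, first in $\rho'$ and then in $\rho$, gives
$$
F(\rho,\rho')=\sum_{k<l}(\rho')^kF_k(\rho)+\sum_{k<l}\rho^k(\rho')^l\widetilde F_k(\rho')+O((\rho\rho')^l),
$$
where $F_k=\partial_2^kF(\cdot,0)/k!$ and $F_k,\widetilde F_k\in C^{2l}$. Put $\rho'=\lambda/\rho$. The last term contributes $O(\lambda^{l-|\nu|}|\log\lambda|^{m+1})$. To the first sum we apply~\eqref{eq:oned} with $\mu=\nu-k$. A term of the second sum contributes
$$
\lambda^{\nu+k}\int_\lambda^1(\rho')^{l-\nu-k}(\log\lambda-\log\rho')^m\widetilde F_k(\rho')\frac{d\rho'}{\rho'}.
$$
By~\eqref{eq:oned}, this is $\lambda^{\nu+k}$ times a polynomial in $\log\lambda$, plus $O(\lambda^l|\log\lambda|^{m+1})$.
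\end{proof}

\subsection{Estimates for the resolvent}

\begin{lemma}\label{lem:res}
There is $r_0\in(0,1)$ with the following property. Let $\cN$ be the convex hull of the disc $\{|\zeta|\le r_0\}$ and the $q$-th roots of unity. For $y\in K_\Lambda$ and bounded $f$, the function
\begin{equation}\label{eq:H}
H(\zeta)=\sum_{n\ge0}a_n\zeta^{-n-1},\qquad a_n=\sum_xf(x)p_n(x,y),
\end{equation}
extends holomorphically to $\C\setminus\cN$, and $|H(\zeta)|\le C\,\mathrm{dist}(\zeta,\cN)^{-2}$ for $|\zeta|\le2$.
\end{lemma}

\begin{proof}
Let $\hat\varphi(k)=\e e^{ik\cdot X}$ for $k\in\R^2$. Modulo the dual lattice there are finitely many $k_0$ with $|\hat\varphi(k_0)|=1$. For each of them $\hat\varphi(k_0+k)=\omega\hat\varphi(k)$ with $\omega^q=1$. Since
$$
\hat\varphi(k)=(1-|k|^2/2)+(|k|^2/2)\,O(|k|),
$$
the values of $\hat\varphi$ near $k_0$ are convex combinations of $\omega$ and a point close to zero. So the range of $\hat\varphi$ lies in $\cN$ for a suitable $r_0$.

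By Plancherel's formula, the numerical range of $P$ on $\ell^2(K_\Lambda)$ also lies in $\cN$. Therefore $\|(\zeta-P)^{-1}\|\le1/\varepsilon$, where $\varepsilon=\mathrm{dist}(\zeta,\cN)$.

We finish with the argument of Combes and Thomas~\cite{CT}. Let $|\zeta|\le2$. Conjugation by $e^{c\varepsilon|x|}$ changes $P$ by an operator of norm at most $e^{c\varepsilon D}-1\le\varepsilon/2$, provided that $c$ is small. Hence
$$
\bigl\|e^{c\varepsilon|\cdot|}(\zeta-P)^{-1}\delta_y\bigr\|_2\le C/\varepsilon .
$$
By the Cauchy--Schwarz inequality, the series $\sum_xf(x)(\zeta-P)^{-1}\delta_y(x)$ converges locally uniformly and is $O(\varepsilon^{-2})$. For $|\zeta|>1$ it equals $H(\zeta)$.
\end{proof}

The next lemma is the singularity analysis of Flajolet and Odlyzko~\cite{FO}, preceded by an interpolation step that lets us work with real $\lambda$ only.

\begin{lemma}\label{lem:transfer}
Let $H$ be as in~\eqref{eq:H}, and let $\mathcal J=\cI$ or $\mathcal J=\frac12\cI-1$. Suppose that for every $N$ and every $\omega$ with $\omega^q=1$, as $\lambda\downarrow0$, the function $H(\omega(1+\lambda))$ equals $O(\lambda^N)$ plus a finite linear combination of
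$$
\lambda^k\quad(k=-1,0,1,\dots),\qquad \lambda^\gamma(\log\lambda)^m\quad(\gamma\in\mathcal J,\ m=0,1,\dots).
$$
Then $a_n$ has a complete asymptotic expansion
$$
a_n\sim\sum_{\omega^q=1}\omega^n\Bigl(c_\omega+\sum_{\gamma\in\mathcal J}n^{-1-\gamma}Q_{\omega,\gamma}(\log n)\Bigr)
$$
with polynomials $Q_{\omega,\gamma}$. The constant $c_\omega$ is zero unless $\lambda^{-1}$ occurs at $\omega$.
\end{lemma}

\begin{proof}
The set $\cN$ is invariant under multiplication by $\omega$. It lies in $1+\{|\arg\lambda|\ge\vartheta_0\}$, vertex included, for some $\vartheta_0>\pi/2$. Fix $\pi/2<\vartheta<\vartheta_1<\vartheta_0$.

Let $E(\lambda)$ be the remainder in the expansion of order $N$ at $\omega$. By Lemma~\ref{lem:res}, it is holomorphic and $O(|\lambda|^{-2})$ for $|\arg\lambda|\le\vartheta_1$, $0<|\lambda|\le1/2$. In the variable $\log\lambda$, the upper and lower halves of this sector are half-strips. In each of them the function
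$$
\log|\lambda^2E(\lambda)|-N\bigl(1-|\arg\lambda|/\vartheta_1\bigr)\log|\lambda|
$$
is subharmonic, is bounded above on the boundary, and grows at most linearly. By the Phragm\'en--Lindel\"of principle it is bounded above. Thus $E(\lambda)=O(|\lambda|^{N'})$ for $|\arg\lambda|\le\vartheta$, where $N'=N(1-\vartheta/\vartheta_1)-2$ is as large as we wish.

Now write $a_n=\frac1{2\pi i}\oint\zeta^nH(\zeta)\,d\zeta$. Near each $\omega$ put $\zeta=\omega(1+\lambda)$, and let the contour consist of the arc $|\lambda|=1/n$, $|\arg\lambda|\le\vartheta$, and two short segments of the rays $\arg\lambda=\pm\vartheta$. Join these pieces by arcs of a fixed circle $|\zeta|=r_1<1$. These arcs avoid $\cN$ if $r_1$ is close to one, and their contribution is exponentially small.

The remainder $E$ contributes $O(n^{-1-N'})$. Up to an exponentially small error, the term $\lambda^\gamma(\log\lambda)^m$ contributes
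$$
\omega^{n+1}\,\frac{\partial^m}{\partial\gamma^m}\,\frac{\Gamma(n+1)}{\Gamma(-\gamma)\Gamma(n+\gamma+2)},
$$
as one sees by closing the contour at $\lambda=-1$ and using the beta integral. For $m=0$ this vanishes when $\gamma=0,1,\dots$, and equals $\omega^{n+1}$ when $\gamma=-1$. Stirling's series expands the ratio in the powers $n^{-1-\gamma-k}$, $k\ge0$. It does so locally uniformly in $\gamma\in\C$, so we may differentiate. Since $\mathcal J+1\subset\mathcal J$, the lemma follows.
\end{proof}

\section{A supermartingale and the Green potential}\label{sec:green}

We begin with the supermartingale argument of~\cite{DW24}. In a planar cone the superharmonic function can be written down explicitly.

\begin{lemma}\label{lem:green}
If $f\in\cB_3$, then the function
$$
u(x)=\e\sum_{n=0}^{\tau_x-1}f(x+S(n))
$$
is bounded and solves $Lu=f$.
\end{lemma}

\begin{proof}
Put $\Phi(re^{i\theta})=r^{-1/4}\cos\bigl(\frac12(\theta-\frac\alpha2)\bigr)$. On $K$ we have
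$$
\Phi\ge r^{-1/4}\cos(\alpha/4)>0,\qquad \Delta\Phi=-\tfrac3{16}r^{-2}\Phi,
$$
and the third derivatives of $\Phi$ are $O(r^{-13/4})$. Let $x_0=e^{i\alpha/2}$. The set $K+Rx_0$ lies in $K$, at distance at least $cR$ from $\partial K$. For large $R$, Taylor's formula and (M2) give
$$
\e\Phi(z+X)-\Phi(z)\le-c|z|^{-9/4},\qquad z\in K+Rx_0 .
$$
Consequently
$$
\Phi(x+Rx_0+S(n))\mathbf 1\{\tau_x>n\}+c\sum_{k<n\wedge\tau_x}|x+Rx_0+S(k)|^{-9/4}
$$
is a non-negative supermartingale. Its initial value is bounded in $x$, and $|f(x)|\le C|x+Rx_0|^{-9/4}$. So $u$ is well defined and bounded. The equation follows from the Markov property.
\end{proof}

We next describe this potential at infinity. For this we use functions $W_j$ on $K_\Lambda$ such that
\begin{equation}\label{eq:W}
W_j(re^{i\theta})=r^{-jp}\bigl(\sin(jp\theta)+o(1)\bigr),\qquad r\to\infty,
\end{equation}
uniformly in $\theta$. They will be constructed in Section~\ref{sec:outer}.

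\begin{proposition}\label{prop:split}
Let $a\ge3$. Suppose that for every $j\ge1$ with $jp\le a$ we are given $W_j$ satisfying~\eqref{eq:W} and $LW_j\in\cB_a$. Then every $f\in\cB_a$ can be written as
$$
f=Lg+\sum_{jp\le a}c_jLW_j,\qquad g\in\cB_{a-3},\quad c_j\in\C.
$$
\end{proposition}

\begin{proof}
Let $0\le b\le a-3$ and $b'=b+1/4$. As $p>1/2$, the interval $[b,b']$ contains at most one number $\nu=jp$ with $j\ge1$. We prove the following claim.

\smallskip\noindent
\emph{If $u\in\cB_b$ and $Lu\in\cB_a$, then $u-cW_j\in\cB_{b'}$ for some $c\in\C$. The term $cW_j$ is absent if there is no such $\nu$.}
\smallskip

The proposition follows by applying the claim repeatedly, starting from $b=0$ and the function of Lemma~\ref{lem:green}.

\emph{Step 1: choice of $c$.} Suppose that $\nu$ exists. Let $\eta$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$
h_R(re^{i\theta})=\eta(r/R)\,r^\nu\sin\nu\theta,\qquad F_u(R)=\sum_{x\in K_\Lambda}u(x)\Delta h_R(x).
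$$
For $R\le R'\le2R$ the function $h=h_{R'}-h_R$ is supported in $R\le r\le4R$. It vanishes on the sides of $K$ and extends smoothly across them, with $k$-th derivatives $O(R^{\nu-k})$. Hence, for large $R$ and $x\in K_\Lambda$,
$$
L^*h(x)=-\tfrac12\Delta h(x)+O(R^{\nu-3})+O(R^{\nu-1})\mathbf 1\{d(x)\le D\}.
$$
The first error occurs at $O(R^2)$ points, where $u=O(R^{-b})$. The second occurs at $O(R)$ points, where $u=O(R^{-b-1})$ by~\eqref{eq:bdry}. Moreover, $\sum uL^*h=\sum hLu=O(R^{\nu+2-a})$. Altogether,
\begin{equation}\label{eq:flux}
F_u(R')-F_u(R)=O(R^{\nu-b-1}).
\end{equation}
Since $\nu-b-1\le-3/4$, the limit $F_u(\infty)$ exists.

A direct computation gives
\begin{equation}\label{eq:pair}
\int_Kr^{-\nu}\sin(\nu\theta)\,\Delta h_1\,dx
=\frac\alpha2\int_0^\infty\bigl(r\eta''+(2\nu+1)\eta'\bigr)dr=-\alpha\nu .
\end{equation}
By~\eqref{eq:W} and convergence of Riemann sums, $F_{W_j}(\infty)\neq0$. Also $W_j\in\cB_b$ and $LW_j\in\cB_a$. After subtracting a multiple of $W_j$ we may therefore assume that $F_u(\infty)=0$. Then~\eqref{eq:flux} yields
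\begin{equation}\label{eq:flux0}
F_u(R)=O(R^{\nu-b-1}).
\end{equation}

\emph{Step 2: rescaling.} We use a blow-up argument of a kind familiar from elliptic regularity. Suppose that $u\notin\cB_{b'}$. The quantity
$$
\Theta_k=\sup_{x\in K_\Lambda}\frac{|u(x)|}{\max(|x|^{-b'},\,k^{b-b'}|x|^{-b})}
$$
is finite for every $k\ge1$ and tends to infinity. Choose $x_k$ at which the ratio is at least $\Theta_k/2$, and put $\rho_k=|x_k|$. Then
\begin{equation}\label{eq:big}
\rho_k^{b'}|u(x_k)|\to\infty,
\end{equation}
and so $\rho_k\to\infty$. The functions $v_k(\xi)=u(\rho_k\xi)/u(x_k)$ on $\rho_k^{-1}K_\Lambda$ satisfy
\begin{equation}\label{eq:vk}
|v_k(\xi)|\le2\max(|\xi|^{-b'},|\xi|^{-b}).
\end{equation}
By~\eqref{eq:big}, $\rho_k^2(Lu)(\rho_k\xi)/u(x_k)\to0$ uniformly on every annulus $c\le|\xi|\le C$.

By Lemma~\ref{lem:reg}, a subsequence of $v_k$ converges uniformly on such annuli. The limit $v$ is continuous on $\overline K\setminus\{0\}$ and vanishes on the sides. It has modulus one somewhere on the unit circle. Testing against smooth functions with compact support in $K$, we see that $\Delta v=0$.

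The coefficient of $\sin(lp\theta)$ in the sine series of $v$ has the form $A_lr^{lp}+B_lr^{-lp}$. By~\eqref{eq:vk}, $A_l=0$ for all $l$, and $B_l=0$ unless $b\le lp\le b'$. If there is no $\nu$, this gives $v=0$, a contradiction. Otherwise $v=B_jr^{-\nu}\sin\nu\theta$. By~\eqref{eq:flux0} and~\eqref{eq:big},
$$
\int_Kv\,\Delta h_1\,dx=\mathrm{covol}(\Lambda)\lim_k\frac{F_u(\rho_k)}{\rho_k^\nu u(x_k)}=0 .
$$
Then $B_j=0$ by~\eqref{eq:pair}, again a contradiction.
\end{proof}

\section{Construction of approximate solutions}\label{sec:outer}

By a \emph{monomial} we mean one of the functions
$$
\lambda^k\quad(k=0,1,\dots),\qquad\lambda^\gamma(\log\lambda)^m\quad(\gamma\in\cI,\ m=0,1,\dots).
$$
We call $k$ or $\gamma$ its exponent. Products of monomials are monomials, and every monomial other than $1$ has exponent greater than $1/2$. A function of $\lambda$ with values in a normed space has an \emph{expansion of order $N$} if, as $\lambda\downarrow0$, it equals a finite sum of monomials with coefficients in that space, plus $O(\lambda^N)$. This section is devoted to the following statement.

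\begin{proposition}\label{prop:outer}
Let $j,N,a$ be positive integers. For small $\lambda>0$ there are functions $U_j(\lambda,\cdot)\in\ell^1(K_\Lambda)$ with the following properties.
\begin{itemize}
\item[(a)] For every $x$, $U_j(\lambda,x)$ has an expansion of order $N$. Its limit $W_j(x)$ as $\lambda\downarrow0$ satisfies~\eqref{eq:W}.
\item[(b)] $(\lambda+L)U_j(\lambda,\cdot)$ has an expansion of order $N$ in $\cB_a$, with constant term $LW_j$.
\end{itemize}
\end{proposition}

\subsection{Exponential solutions and their reflections}
For $k\in\C^2$ let
$$
\varphi(k)=\e e^{-k\cdot X}=1+\tfrac12k\cdot k+O(|k|^3),
$$
where the dot product is bilinear. By the holomorphic Morse lemma there is a local biholomorphism $\kappa$ of $(\C^2,0)$ such that, with $w=(s,t)$,
$$
\varphi(\kappa(w))=1+st,\qquad \kappa(w)\cdot x=\frac{s\bar x+tx}{\sqrt2}+O(|w|^2|x|).
$$
The function $e_w(x)=\exp(-\kappa(w)\cdot x)$ satisfies
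\begin{equation}\label{eq:wave}
\e e_w(x+X)=(1+st)e_w(x).
\end{equation}
For small $w$ and $x=re^{i\theta}$ we also have
\begin{equation}\label{eq:decay}
\mathrm{Re}\,\kappa(w)\cdot x\ge c|w|r\qquad\text{if }|\arg s-\theta|\le1\text{ and }|\arg t+\theta|\le1 .
\end{equation}
The condition on a coordinate is void when that coordinate is zero.

Fix a side $\{\arg x=\beta\}$, where $\beta\in\{0,\alpha\}$. Let $x_\parallel=\mathrm{Re}(xe^{-i\beta})$. By (G) there is a linear form $h$ that vanishes on this side, is positive on the adjacent part of $K$, and maps $\Lambda$ onto $\Z$. Put $m_0=-\min h(X)\ge1$, and write
$$
\kappa(w)\cdot x=k_\parallel(w)\,x_\parallel+k_\perp(w)\,h(x).
$$

\begin{lemma}\label{lem:reflect}
There are functions $g$, $b$ and $Y(\cdot,h)$, $h\ge1-m_0$, holomorphic in a common neighbourhood of $w=0$, with the following properties.
\begin{itemize}
\item[(a)] $g(0)=0$, $b(0)=1$, and $|Y(w,h)|\le C|w|z_*^h$ for some $z_*\in(0,1)$.
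\item[(b)] The map $\sigma(s,t)=(te^{2i\beta+g(w)},\,se^{-2i\beta-g(w)})$ is an involution preserving $k_\parallel$.
\item[(c)] The function of $x\in\Lambda$ given by
$$
\psi_w(x)=e_w(x)-b(w)e_{\sigma w}(x)+e^{-k_\parallel(w)x_\parallel}Y(w,h(x))
$$
vanishes if $1-m_0\le h(x)\le0$, and satisfies~\eqref{eq:wave} if $h(x)\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Morse lemma with a parameter, $\varphi=\varphi_0(k_\parallel)+\xi^2$, where $\xi=ck_\perp+O(|k|^2)$. Let $\sigma$ be the map $(k_\parallel,\xi)\mapsto(k_\parallel,-\xi)$, written in the coordinates $w$, and put $(s',t')=\sigma(s,t)$. Then $s't'=st$, and the linear part of $\sigma$ is $(te^{2i\beta},se^{-2i\beta})$. If $t=0$ and $s\ne0$ is small, then $t'\neq0$, and so $s'=0$. Hence $s'$ is divisible by $t$, which gives (b).

Consider the polynomial in $\zeta$
$$
Z(\zeta)=\zeta^{m_0}\bigl(\e[e^{-k_\parallel X_\parallel}\zeta^{h(X)}]-1-\lambda\bigr).
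$$
First let $k_\parallel=0$. For $\lambda=0$ its only root on the unit circle is $1$, because the values of $h(X)$ generate $\Z$. This root is double by (M2). For small $\lambda>0$ it splits into two real roots, one on each side of $1$, and Rouch\'e's theorem gives exactly $m_0$ roots in the open unit disc. So for $\lambda=0$ there are $m_0-1$ roots in that disc, say of modulus less than $z_*<1$.

For small $(k_\parallel,\lambda)$ let $\Pi$ be the monic polynomial of degree $m_0-1$ formed by the roots of $Z$ in $|\zeta|<z_*$. Its coefficients are holomorphic in $(k_\parallel,\lambda)$.

Now take $k_\parallel=k_\parallel(w)$ and $\lambda=st$; both are $\sigma$-invariant. The numbers $z=e^{-k_\perp(w)}$ and $z'=e^{-k_\perp(\sigma w)}$ are roots of $Z$ close to $1$. Put $f(w)=z^{m_0-1}/\Pi(z)$ and
$$
\psi_w(x)=\frac{(z-z')e^{-k_\parallel x_\parallel}}{2\pi i\,f(w)}
\oint_{|\zeta|=2}\frac{\zeta^{h(x)+m_0-1}\,d\zeta}{(\zeta-z)(\zeta-z')\Pi(\zeta)} .
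$$
For $1-m_0\le h(x)\le0$ the integrand is $O(|\zeta|^{-2})$ at infinity, so the integral vanishes. For $h(x)\ge1$, forming $\e\psi_w(x+X)-(1+\lambda)\psi_w(x)$ replaces the numerator by $\zeta^{h(x)-1}Z(\zeta)$. If $z\ne z'$, the denominator divides $Z$ and we again get zero. If $z=z'$, then $\psi_w=0$.

The residues at $z$ and $z'$ give the first two terms in (c), with $b=(f\circ\sigma)/f$. The integral over $|\zeta|=z_*$ gives the third. The bound in (a) holds since $z-z'=O(|w|)$.
\end{proof}

When necessary we mark these objects with the index $\beta$.

\subsection{Choice of the amplitude}
Fix $\nu=jp$. We regard $\log s$ and $\log t$ as independent variables, and let $\sigma_\beta$ act on them by
$$
(\log s,\log t)\mapsto(\log t+2i\beta+g_\beta,\ \log s-2i\beta-g_\beta).
$$
This is still an involution, because Lemma~\ref{lem:reflect}(b) implies $g_\beta\circ\sigma_\beta=g_\beta$.

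A function is \emph{of $s$-type} if it is a finite sum of terms $s^\nu(\log s)^mE_m(w)$ with $E_m$ holomorphic near $w=0$. It has \emph{order $M$} if every $E_m$ is $O(|w|^M)$. Functions of $t$-type are defined in the same way. The operator
$$
T_\beta A=(1-s\partial_sg_\beta+t\partial_tg_\beta)\cdot\bigl((b_\beta A)\circ\sigma_\beta\bigr)
$$
maps $s$-type to $t$-type. On a curve $st=\lambda$, the pull-back of $ds/s$ under $\sigma_\beta$ is $-(1-s\partial_sg_\beta+t\partial_tg_\beta)\,ds/s$. Hence, for a path $\mathcal C$ on this curve,
\begin{equation}\label{eq:change}
\int_{\mathcal C}A\,b_\beta\,e_{\sigma_\beta w}(x)\frac{ds}s
=-\int_{\sigma_\beta\mathcal C}(T_\beta A)\,e_w(x)\frac{ds}s .
\end{equation}
We want the two sides of the cone to produce nearly the same reflected amplitude.

\begin{lemma}\label{lem:amp}
For every $M\ge1$ there are polynomials $F_{kl}$ such that, for
$$
A=s^\nu\Bigl(1+\sum_{1\le k+l<M}s^kt^lF_{kl}(\log s)\Bigr),
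$$
the function $T_0A-T_\alpha A$ has order $M$.
\end{lemma}

\begin{proof}
Up to a function of order $k+l+1$, the operator $T_0-T_\alpha$ sends $s^{\nu+k}t^lF(\log s)$ to
$$
t^{\nu+k}s^l\bigl(F(\log t)-e^{2i\alpha(\nu+k-l)}F(\log t+2i\alpha)\bigr).
$$
Since $e^{2i\alpha\nu}=1$, the function $(T_0-T_\alpha)s^\nu$ has order $1$.

For any $\mu\in\C$ the map $F\mapsto F-\mu F(\cdot+2i\alpha)$ is surjective on polynomials. Indeed, it is triangular and invertible if $\mu\ne1$, and it lowers the degree of a non-constant polynomial by exactly one if $\mu=1$. So we can cancel the terms of degree $1,2,\dots,M-1$ one after another.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:outer}}
Fix an integer $l>N+\nu$, and take $A$ from Lemma~\ref{lem:amp} with $M=a+4l$. Fix $\delta>0$ so small that all the preceding constructions and~\eqref{eq:decay} are valid for $|s|,|t|\le3\delta$, and that $|g_\beta|\le1/4$ there. For $0<\lambda<\delta^2/2$ let $\mathcal C_\theta$ be the path
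$$
\log s=\log\rho+i\theta,\qquad\log t=\log\rho'-i\theta,\qquad \rho'=\lambda/\rho,
$$
where $\rho$ runs from $\lambda/\delta$ to $\delta$.

Choose an integer $I\ge2$ with $\alpha/I\le1/4$, and put $\theta_k=k\alpha/I$. Define
\begin{gather*}
u_0(x)=\int_{\mathcal C_0}A\,\psi_{0,w}(x)\frac{ds}s,\qquad
u_I(x)=\int_{\mathcal C_\alpha}A\,\psi_{\alpha,w}(x)\frac{ds}s,\\
u_k(x)=\int_{\mathcal C_{\theta_k}}(A-T_0A)\,e_w(x)\frac{ds}s,\qquad0<k<I.
\end{gather*}
For $x\in K_\Lambda$ let $U(\lambda,x)=u_k(x)$, where $\theta_k$ is nearest to $\arg x$; ties go to the smaller index. By~\eqref{eq:decay}, the functions $e_w(x)$, $e_{\sigma w}(x)$ and $e^{-k_\parallel x_\parallel}$ occurring in $U(\lambda,x)$ are bounded by $e^{-c|w||x|}$. As $|w|\ge\sqrt\lambda$ on the paths, $U(\lambda,\cdot)$ is summable.

\emph{Proof of {\rm(a)}.} For fixed $x$ every integrand is a sum of functions of $s$-type and $t$-type. We rescale $\rho$ and $\rho'$ by $\delta$ and apply Lemma~\ref{lem:hyp}, exchanging $\rho$ and $\rho'$ for the terms of $t$-type. This gives an expansion of order $N$.

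By dominated convergence, the limit as $\lambda\downarrow0$ is obtained by putting $t=0$ in the terms of $s$-type and $s=0$ in the terms of $t$-type. The remaining modulus is integrated over $(0,\delta)$. Rescale it by $1/r$ and let $r\to\infty$. The bound $e^{-c|w|r}$ allows us to use dominated convergence again, uniformly in $\theta$. With $C_\nu=2^{\nu/2}\Gamma(\nu)$, the contributions are as follows.
\begin{itemize}
\item The term $Ae_w$ gives $r^{-\nu}(C_\nu e^{i\nu\theta}+o(1))$.
\item The term $(T_0A)e_w$ gives $r^{-\nu}(C_\nu e^{-i\nu\theta}+o(1))$.
\item The term $Ab_\beta e_{\sigma_\beta w}$ gives $r^{-\nu}(C_\nu e^{-i\nu(\theta-2\beta)}+o(1))$, and $e^{2i\nu\beta}=1$.
\item The term containing $Y$ is $O(r^{-\nu-1})$, by Lemma~\ref{lem:reflect}(a).
\end{itemize}
Thus $U_j=U/(2iC_\nu)$ satisfies (a).

\emph{Proof of {\rm(b)}.} By (a), we may disregard any finite set of points $x$. Call the rays $\arg x=(\theta_k+\theta_{k+1})/2$ \emph{interfaces}. If $|x|$ is large and $x$ is farther than $D$ from every interface, then
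$$
(\lambda+L)U(\lambda,x)=0
$$
by~\eqref{eq:wave} and Lemma~\ref{lem:reflect}(c). Near the $k$-th interface, $(\lambda+L)U(\lambda,x)$ is a linear combination of values of $u_k-u_{k+1}$ at points within distance $D$ of $x$. The coefficients are bounded and do not depend on $\lambda$.

So it suffices to expand $u_k(x)-u_{k+1}(x)$ for large $x$ within distance $2D$ of this interface. We need a fixed finite set of monomials, coefficients that are $O(|x|^{-a})$, and a remainder $O(\lambda^N|x|^{-a})$.

Rewrite the reflected terms in $u_0$ and $u_I$ by~\eqref{eq:change}. The path $\sigma_\beta\mathcal C_\beta$ runs from $|s|\approx\delta$ to $|t|\approx\delta$, that is, in the direction opposite to $\mathcal C_\beta$. We now apply Cauchy's theorem in the variable $\log s$, in the strip $\lambda/(2\delta)<|s|<2\delta$. It shows that $u_k-u_{k+1}$ is a signed sum of terms of three kinds.

\emph{Boundary layers.} For $k=0$ and for $k=I-1$ we have the integral of
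$$
Ae^{-k_\parallel x_\parallel}Y(w,h(x))
$$
along $\mathcal C_\beta$. Put $w=(\rho e^{i\beta},\rho'e^{-i\beta})$ with $(\rho,\rho')\in[0,\delta]^2$. Then $\mathrm{Re}\,k_\parallel\ge0$ by~\eqref{eq:decay}, while $x_\parallel>0$ and $h(x)\ge c|x|$. So the derivatives of $e^{-k_\parallel x_\parallel}Y$ in $(\rho,\rho')$ of order at most $4l$ are $O(|x|^{4l}z_*^{c|x|})$. Lemma~\ref{lem:hyp} gives the required expansion.

\emph{The mismatch of amplitudes.} For $k=I-1$ we have the integral of $(T_0A-T_\alpha A)e_w(x)$ along $\mathcal C_{\theta_k}$. Put $w=(\rho e^{i\theta_k},\rho'e^{-i\theta_k})$. If $E$ is holomorphic and $O(|w|^M)$, then by~\eqref{eq:decay} a derivative of $E(w)e_w(x)$ of order $n\le4l$ is bounded on $[0,\delta]^2$ by
$$
C\sum_{n'=0}^n|w|^{M-n'}|x|^{n-n'}e^{-c|w||x|}\le C|x|^{n-M}\le C|x|^{-a}.
$$
Lemma~\ref{lem:hyp} applies again.

\emph{End terms.} These are integrals of $Ae_w(x)$ or $(T_\beta A)e_w(x)$ along straight segments in the variable $\log s$, which join corresponding endpoints of two paths. Consider the end $|s|\approx\delta$; the other end is symmetric. The endpoints are of the form
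$$
\log s=\log\delta+i\theta_k,\quad \log\delta+i\theta_{k+1},\quad\text{or}\quad
\log\delta+i\beta+g_\beta(\lambda e^{i\beta}/\delta,\ \delta e^{-i\beta}).
$$
They are holomorphic in $\lambda$ near zero. Along the segment we have $t=\lambda/s$, $\log t=\log\lambda-\log s$, $|s|\ge\delta/2$ and $|\arg s-\arg x|\le1$. By~\eqref{eq:decay} at $(s,0)$,
$$
\mathrm{Re}\,\kappa(s,\lambda/s)\cdot x\ge(c\delta-C|\lambda|/\delta)|x| .
$$
So an end term is a finite sum of terms $\Psi(\lambda,x)$ and $\lambda^\nu(\log\lambda)^m\Psi(\lambda,x)$. Each $\Psi$ is holomorphic in a fixed disc around $\lambda=0$ and is $O(e^{-c|x|})$ there. Cauchy's estimates give the required expansion.

Finally, the constant term of the expansion is the pointwise limit of $(\lambda+L)U_j(\lambda,\cdot)$, which is $LW_j$. \qed

\section{Proof of Theorem~\ref{thm:local}}

Fix $y\in K_\Lambda$ and an integer $N\ge2$, and put $a=6N+6$. For $jp\le a$ let $U_j$ and $W_j$ be given by Proposition~\ref{prop:outer}. In particular $LW_j\in\cB_a$. Call $u(\lambda,\cdot)$ a \emph{trial function} if it is a finite sum of terms $\mu(\lambda)g$ and $c\mu(\lambda)U_j(\lambda,\cdot)$, where $\mu$ is a monomial, $g\in\cB_3$ and $c\in\C$.

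\begin{lemma}\label{lem:iter}
There is a trial function $u$ with $\|G_\lambda(\cdot,y)-u(\lambda,\cdot)\|_{\ell^1}=O(\lambda^{N-1})$.
\end{lemma}

\begin{proof}
For $k=0,1,\dots,2N+1$ we construct trial functions $u^{(k)}$ such that
\begin{equation}\label{eq:ind}
\delta_y-(\lambda+L)u^{(k)}=\sum_\mu\mu(\lambda)f_\mu+O(\lambda^N)\quad\text{in }\cB_3 .
\end{equation}
Here the sum is finite, every $\mu$ has exponent at least $k/2$, and $f_\mu\in\cB_{a-3k}$. We start with $u^{(0)}=0$.

Suppose that~\eqref{eq:ind} holds for some $k\le2N$. By Proposition~\ref{prop:split},
$$
f_\mu=Lg_\mu+\sum_jc_{\mu j}LW_j,\qquad g_\mu\in\cB_{a-3k-3}.
$$
Put
$$
u^{(k+1)}=u^{(k)}+\sum_\mu\mu(\lambda)\Bigl(g_\mu+\sum_jc_{\mu j}U_j\Bigr).
$$
The new error is
$$
-\sum_\mu\mu(\lambda)\Bigl(\lambda g_\mu+\sum_jc_{\mu j}\bigl[(\lambda+L)U_j-LW_j\bigr]\Bigr)+O(\lambda^N).
$$
By Proposition~\ref{prop:outer}(b), the expression in the large parentheses has an expansion of order $N$ in $\cB_{a-3k-3}$ without constant term. This proves~\eqref{eq:ind} for $k+1$.

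For $k=2N+1$ the right-hand side of~\eqref{eq:ind} is $O(\lambda^N)$ in $\cB_3$, hence in $\ell^1$. As $P$ is a contraction on $\ell^1$, the norm of $(\lambda+L)^{-1}$ on $\ell^1$ is at most $1/\lambda$. The lemma follows.
\end{proof}

By Lemma~\ref{lem:iter} and Proposition~\ref{prop:outer}(a), the function $G_\lambda(x,y)$ has expansions of every order.

Let $\omega^q=1$, and let $\chi$ be the character of $\Lambda$ with $\chi(X)=\omega$. If $p_n(x,y)\ne0$, then $\chi(y-x)=\omega^n$. So the function~\eqref{eq:H} satisfies
\begin{equation}\label{eq:char}
H(\omega(1+\lambda))=\bar\omega\,\chi(-y)\sum_zf(z)\chi(z)G_\lambda(z,y).
\end{equation}
Take $f=\delta_x$. Then Lemma~\ref{lem:transfer} applies with $\mathcal J=\cI$, and all $c_\omega$ vanish. This gives the expansion in Theorem~\ref{thm:local}.

Polyharmonicity follows by the argument of~\cite{CFR}. Insert the expansion into the identity $p_{n+1}(\cdot,y)=Pp_n(\cdot,y)$, which respects admissible classes. For a polynomial $Q$, the difference
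$$
(n+1)^{-1-\gamma}Q(\log(n+1))-n^{-1-\gamma}Q(\log n)
$$
expands in the powers $n^{-1-\gamma-k}$, $k\ge1$, multiplied by polynomials in $\log n$. Comparing terms, we see that $L$ maps each coefficient of $Q_\gamma$ to a linear combination of coefficients of $Q_{\gamma-1},Q_{\gamma-2},\dots$. Here $Q_{\gamma'}=0$ for $\gamma'\notin\cI$, and in particular for $\gamma'<p$. Induction on $\lfloor\gamma-p\rfloor$ proves the assertion in $x$. Reversing time gives the assertion in $y$. \qed

\section{Proof of Theorem~\ref{thm:tail}}

The sum $a_n=\sum_xp_n(x,y)$ is the probability that the walk with increments $-X$, started at $y$, survives $n$ steps. Our assumptions are invariant under $X\mapsto-X$, so it suffices to expand $a_n$. We use~\eqref{eq:char} with $f=1$. By Lemma~\ref{lem:iter}, the only new quantities to expand are the sums $\sum_x\chi(x)U_j(\lambda,x)$.

Enlarge the family of monomials to
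\begin{equation}\label{eq:half}
\lambda^k\quad(k=0,1,\dots),\qquad\lambda^{\gamma/2}(\log\lambda)^m\quad(\gamma\in\cI,\ m=0,1,\dots).
\end{equation}
This family is again closed under multiplication. For summable $u$ we have
$$
\sum_x\chi(x)Pu(x)=\bar\omega\sum_x\chi(x)u(x)\pr(x-X\in K),
$$
where the sums are over $K_\Lambda$. Therefore
\begin{equation}\label{eq:sum}
(1+\lambda-\bar\omega)\sum_x\chi U_j
=\sum_x\chi\,(\lambda+L)U_j-\bar\omega\sum_x\chi(x)U_j(\lambda,x)\pr(x-X\notin K).
\end{equation}
We claim that the right-hand side has an expansion of order $N$ in the functions~\eqref{eq:half}. For the first sum this follows from Proposition~\ref{prop:outer}(b).

Apart from finitely many terms, the second sum runs over finitely many lattice half-lines $x,x+v,x+2v,\dots$. Here $v$ is the primitive lattice vector on a side $\{\arg x=\beta\}$. The probability $\pr(x-X\notin K)$ is constant along such a half-line, and
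$$
\psi_{\beta,w}(x+v)=e^{-|v|k_\parallel(w)}\psi_{\beta,w}(x).
$$
Summing the geometric series, we see that the half-line contributes a constant multiple of
\begin{equation}\label{eq:geom}
\int_{\mathcal C_\beta}A(w)\Xi(w)\frac{ds}s,\qquad
\Xi(w)=\frac{\psi_{\beta,w}(x)}{1-\chi(v)e^{-|v|k_\parallel(w)}} .
\end{equation}
We split the path at $\rho=\rho'=\sqrt\lambda$, and write $\nu=jp$ as before.

On the part where $\rho\ge\rho'$, put $\rho'=\rho\xi^2$, so that $\xi=\sqrt\lambda/\rho$. Then $\Xi$ is a smooth function of $(\rho,\xi^2)\in[0,\delta]\times[0,1]$. To see this, recall that $\mathrm{Re}\,k_\parallel\ge c\rho$ by~\eqref{eq:decay}. If $\chi(v)\ne1$, the denominator does not vanish. If $\chi(v)=1$, it is $\rho$ times a smooth non-vanishing function. The numerator is also divisible by $\rho$, because $\psi_{\beta,w}(x)$ vanishes at $w=0$.

After rescaling $\rho$ by $\delta$, we apply Lemma~\ref{lem:hyp} with $\sqrt\lambda/\delta$ in place of $\lambda$. The smooth factor is even in $\xi$, so the coefficients $a_k$ with odd $k$ vanish. We obtain expansions of every order in the functions $\lambda^k$ and $\lambda^{(\nu+k)/2}(\log\lambda)^m$, $k\ge0$.

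On the other part put $\rho=\rho'\xi^2$, so that $\xi=\sqrt\lambda/\rho'$. In the same way $\Xi$ is smooth in $(\rho',\xi^2)$. Moreover,
$$
\rho^\nu(\log\rho)^m=\lambda^\nu(\rho')^{-\nu}(\log\lambda-\log\rho')^m .
$$
Lemma~\ref{lem:hyp}, with $-\nu$ in place of $\nu$, gives the exponents $(2\nu+k)/2$ and $(\nu+k)/2$, $k\ge0$, with logarithmic factors. So~\eqref{eq:geom} expands in the family~\eqref{eq:half}, and the claim is proved.

Now divide~\eqref{eq:sum} by $1+\lambda-\bar\omega$. This factor equals $\lambda$ if $\omega=1$, and is holomorphic and non-zero at $\lambda=0$ otherwise. Since $N$ is arbitrary, Lemma~\ref{lem:transfer} applies with $\mathcal J=\frac12\cI-1$. It gives
$$
a_n\sim c_1+\sum_{\omega^q=1}\omega^n\sum_{\gamma\in\cI}n^{-\gamma/2}\,\widetilde Q_{\omega,\gamma}(\log n)
$$
with polynomials $\widetilde Q_{\omega,\gamma}$. By (M) the walk is recurrent on $\Lambda$, so it eventually visits the point $0\notin K$. Hence $a_n\to0$ and $c_1=0$. Restricting $n$ to a residue class modulo $q$ completes the proof. \qed

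\end{document}
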